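\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{\large The orders of Nasik magic hypercubes in every dimension, and of their associative and pandiagonal variants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{Nasik hypercube} of order $n$ and dimension $d$ is an arrangement of $1,\dots,n^d$ on the torus $(\Z/n\Z)^d$ in which the lines in all $(3^d-1)/2$ orthogonal and diagonal directions have a common sum. The question of which orders occur goes back to Frost and Planck, and the answer is classical for squares and cubes.

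We answer it in every dimension $d\ge2$: a Nasik hypercube of order $n\ge2$ exists if and only if $n\ge2^d$ and $n$ is either odd or divisible by $2^d$. It can be chosen to be associative precisely when, in addition, $n\ne2^d$. We also determine, in every dimension, the orders of the hypercubes whose orthogonal plane sections are all pandiagonal. All the existence proofs are constructive.
\end{abstract}

\section{Introduction}

Let $n,d\ge2$, and index the cells of an $n\times\cdots\times n$ ($d$-fold) grid by $\Z_n^d$, where $\Z_n=\Z/n\Z$. For a nonzero vector $v\in\{-1,0,1\}^d$, a \emph{line in direction $v$} is a set $\{x+tv:t\in\Z_n\}$. Rows, diagonals, and broken diagonals of every kind are thus lines. An arrangement of $1,\dots,n^d$ in the grid is a \emph{Nasik hypercube} if all lines have the same sum. (These are also called \emph{perfect pandiagonal} hypercubes; some authors use ``Nasik'' for weaker notions.) For $d=2$ they are the pandiagonal magic squares.

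Nasik cubes were studied by Frost~\cite{Frost} in 1878. Planck~\cite{Planck} extended the notion to all dimensions in 1905, and gave $2^d$ as the least possible order; see also~\cite{Andrews}. Nasik squares exist exactly when $n\ge4$ and $n\not\equiv2\pmod4$; see Rosser and Walker~\cite{RW}. Nasik cubes exist for all multiples of $8$ and all odd $n\ge9$, but not, for instance, for $n=12$ or $14$~\cite[p.~5]{BJ}. Hendricks constructed a Nasik tesseract of order $16$, and further constructions and nonexistence results are collected in~\cite{HH,Nakamura}.

In arbitrary dimension, the standard method is to superpose linear Latin hypercubes that contain every symbol on every line, as Liao and Xie~\cite{LX} do for cubes and Gartenhaus~\cite{Gartenhaus} does for $d=3,4$. This requires every prime factor of $n$ to exceed $2^d$, so the proportion of orders that it reaches tends to $0$ as $d$ grows. To our knowledge, the set of orders has not been determined for general $d$. Our main result determines it.

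\begin{theorem}\label{thm:main}
A Nasik hypercube of order $n$ and dimension $d$ exists if and only if $n\ge2^d$ and $n$ is either odd or divisible by $2^d$.
\end{theorem}

The main difficulty is existence for odd orders with many prime factors, such as $n=3\cdot5\cdot7\cdot11$ in dimension $10$.

\subsection*{\normalsize Associative Nasik Hypercubes}

Write $\one=(1,\dots,1)$. A hypercube is \emph{associative} if the entries in the centrally opposite cells $x$ and $-\one-x$ always add up to $n^d+1$. Planck gave $2^d+1$ as the least order of an associative Nasik hypercube. We show that $2^d$ is the only order lost.

\begin{theorem}\label{thm:assoc}
An associative Nasik hypercube of order $n$ and dimension $d$ exists if and only if $n>2^d$ and $n$ is either odd or divisible by $2^d$.
\end{theorem}

The exception occurs because, in order $2^d$, complementary entries are forced into a different position. For $4\times4$ squares this is a well-known property.

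\begin{theorem}\label{thm:complete}
In a Nasik hypercube of dimension $d$ and order $n=2^d$, the entries in the cells $x$ and $x+\frac n2\one$ always add up to $n^d+1$.
\end{theorem}

\subsection*{\normalsize Pandiagonal Hypercubes}

There is a second natural extension of pandiagonal squares. Call an arrangement of $1,\dots,n^d$ \emph{pandiagonal} if all lines whose direction has one or two nonzero coordinates have the same sum. Thus every plane section parallel to two axes is pandiagonal; we impose nothing on the remaining diagonals. Here the threshold is linear in $d$.

\begin{theorem}\label{thm:pan}
Let $N$ be the largest power of $2$ dividing $n$. A pandiagonal hypercube of order $n$ and dimension $d$ exists if and only if one of the following holds:
\begin{itemize}
\item[{\em (a)}] $n$ is odd and $n>2d$;
\item[{\em (b)}] $N\ge2d$ and $n>2d$;
\item[{\em (c)}] $n=4$ and $d=2$.
\end{itemize}
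\end{theorem}

For example, there is no pandiagonal tesseract of order $8$, although there is one of every larger order divisible by $8$.

\subsection*{\normalsize Methods and Organization}

In Section~\ref{sec:fourier}, we express the line conditions in terms of the support of a Fourier transform. In the Nasik case, the frequencies that survive are those whose coordinates have distinct subset sums modulo~$n$. The technique of combining Fourier support with subset sums is used by Bhargava~\cite[\S\S2--4]{Bhargava} to classify magic-faced hypercubes of order~$2$.

In Section~\ref{sec:nasik}, we derive the necessary conditions. We then use La Hire's classical method of building an array digit by digit to reduce existence to two lemmas on labelings of a cyclic group.

We prove these lemmas in Section~\ref{sec:lemmas}. For odd $n$ we need a centrally symmetric magic box whose sides are the prime factors of $n$. The use of magic rectangles to relabel digits is classical. Without the symmetry, magic boxes with odd sides were constructed by Harmuth~\cite{Harmuth} in dimension two and, following Hagedorn~\cite{Hagedorn}, by Zhou, Li, Zhang, and Su~\cite{ZLZS} in dimension three. We need arbitrarily many sides, and we adjoin them one at a time using variants of Kotzig arrays~\cite{Wallis} and Skolem sequences~\cite{Skolem}. Our proofs do not depend on any of the cited results.

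Section~\ref{sec:pan} proves Theorem~\ref{thm:pan}, and Section~\ref{sec:future} discusses some further questions.

\section{The frequencies and digits of a magic hypercube}\label{sec:fourier}

For $k\ge1$, let
\[
I_k=\Bigl\{-\frac{k-1}2,\,-\frac{k-3}2,\,\dots,\,\frac{k-1}2\Bigr\}.
\]
Throughout, we write $n=Nm$, with $N$ a power of $2$ and $m$ odd.

Let $V$ be a nonempty set of directions. A function on $\Z_n^d$ is \emph{$V$-null} if it sums to zero on every line with direction in $V$. After subtracting the mean from each entry, the hypercubes we seek are the $V$-null bijections $A:\Z_n^d\to I_{n^d}$, for the appropriate $V$. Call $\xi\in\Z_n^d$ \emph{admissible} if $\xi\cdot v\ne0$ for all $v\in V$.

\begin{proposition}\label{prop:fourier}
{\em (a)} A function on $\Z_n^d$ is $V$-null if and only if it is a linear combination of characters $x\mapsto e^{2\pi i\,\xi\cdot x/n}$ with $\xi$ admissible.

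{\em (b)} If there is a $V$-null bijection $A:\Z_n^d\to I_{n^d}$, then there is an admissible vector modulo~$n$. If $n$ is even, there is also one modulo $N$.
\end{proposition}

\begin{proof}
The operator $A\mapsto\sum_tA(\,\cdot+tv)$ multiplies the character indexed by $\xi$ by $n$ if $\xi\cdot v=0$, and by $0$ otherwise. This gives (a) and the first assertion of (b).

Under $\Z_n^d\cong\Z_N^d\times\Z_m^d$, a line in direction $v$ is a product of two lines in direction $v$. Hence $\bar A(x)=\sum_{y\in\Z_m^d}A(x,y)$ is $V$-null on $\Z_N^d$. If $n$ is even, then $\bar A(x)$ is a sum of an odd number of elements of $\frac12+\Z$, and so is nonzero. Now apply (a) to $\bar A$.
\end{proof}

For the constructions, suppose that $(D_1,\dots,D_r)$ is a bijection from some set onto $I_{k_1}\times\cdots\times I_{k_r}$. Then
\begin{equation}\label{eq:digits}
D_1+k_1D_2+k_1k_2D_3+\cdots+k_1\cdots k_{r-1}D_r
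\end{equation}
is a bijection onto $I_{k_1\cdots k_r}$. It is $V$-null whenever all the \emph{digits} $D_i$ are.

\begin{proposition}\label{prop:digits}
Let $\xi_1,\dots,\xi_d$ be a basis of $\Z_n^d$. Let $\lambda:\Z_n\to I_n$ be a bijection that sums to zero on each coset of each subgroup $\langle\xi_j\cdot v\rangle$ with $v\in V$. Then, for any $c_1,\dots,c_d\in\Z_n$,
\begin{equation}\label{eq:A}
A(x)=\sum_{j=1}^dn^{j-1}\lambda(\xi_j\cdot x+c_j)
\end{equation}
is a $V$-null bijection onto $I_{n^d}$.
\end{proposition}

\begin{proof}
Bijectivity follows from \eqref{eq:digits}. Along a line in direction $v$, the quantity $\xi_j\cdot x+c_j$ takes each value in a coset of $\langle\xi_j\cdot v\rangle$ equally often.
\end{proof}

\section{Nasik hypercubes: Proofs of Theorems~\ref{thm:main}--\ref{thm:complete}}\label{sec:nasik}

In this section, $V$ is the set of all directions.

\subsection{The necessary conditions}

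A vector is admissible exactly when the $2^d$ subset sums of its coordinates are distinct. Proposition~\ref{prop:fourier}(b) therefore gives $n\ge2^d$, and $N\ge2^d$ if $n$ is even.

Suppose that $n=2^d$ and that $(z_1,\dots,z_d)$ is admissible. Its subset sums then cover $\Z_n$ exactly once, so $\prod_i(1+\zeta^{z_i})=0$ for every $n$th root of unity $\zeta\ne1$. Taking $\zeta$ of order $2^j$ shows that some $z_i$ has $2$-adic valuation $j-1$. This holds for each of $j=1,\dots,d$, so exactly one $z_i$ is odd. By Proposition~\ref{prop:fourier}(a), every $V$-null function satisfies $A(x+\frac n2\one)=-A(x)$. This proves Theorem~\ref{thm:complete}.

In particular, the entry complementary to that in cell $0$ lies in the cell $\frac n2\one\ne-\one$, and the hypercube is not associative. Thus the conditions of Theorems~\ref{thm:main} and~\ref{thm:assoc} are necessary.

\subsection{The order $n$ is even}

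Suppose that $2^d\mid n$, and let $H_k$ denote the subgroup of order $k$ in $\Z_n$. For $j=1,\dots,d$, define $\xi_j$ by the Chinese Remainder Theorem as follows. Modulo $N$, it is the cyclic shift of $(1,2,\dots,2^{d-1})$ having $2^{d-1}$ in position $j$. Modulo $m$, it is the standard basis vector $e_j$. These vectors form a permutation matrix modulo $2$ and modulo $m$, so they are a basis.

The $2$-adic valuation of $\xi_j\cdot v$ is at most $d-1$, with equality only for $v=\pm e_j$. In particular, $\langle\xi_j\cdot v\rangle$ always contains $H_2$. Proposition~\ref{prop:digits} thus applies to any bijection $\lambda$ with $\lambda(t+\frac n2)=-\lambda(t)$. This proves Theorem~\ref{thm:main} for even $n$.

For associativity we need a different labeling, which is constructed in Section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:even}
Suppose that $4\mid n$ and $n>4$. There is a bijection $\lambda:\Z_n\to I_n$ with $\lambda(-1-t)=-\lambda(t)$ that sums to zero on each coset of $H_4$ and, if $m>1$, on each coset of $H_{2m}$.
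\end{lemma}

Let $n>2^d$. The group $\langle\xi_j\cdot v\rangle$ contains $H_4$ unless $N=2^d$ and $v=\pm e_j$. In that case $m>1$ and the group is $H_{2m}$. So Proposition~\ref{prop:digits} applies to the labeling of Lemma~\ref{lem:even}. Since $\xi_j\cdot\one$ is odd, we may choose $c_j$ with $2c_j+1=\xi_j\cdot\one$. Then
\[
\xi_j\cdot(-\one-x)+c_j=-1-(\xi_j\cdot x+c_j),
\]
so $A(-\one-x)=-A(x)$. This proves Theorem~\ref{thm:assoc} for even $n$.

\subsection{The order $n$ is odd}

Suppose that $n>2^d$ is odd. Let $\xi_1=(1,2,\dots,2^{d-1})$, and for $j\ge2$ obtain $\xi_j$ from $\xi_1$ by negating the $j$th coordinate. As $\xi_1-\xi_j=2^je_j$, the determinant is a power of $2$ up to sign, and we have a basis. Moreover, $0<|\xi_j\cdot v|<2^d<n$ for every $v\in V$. The groups $\langle\xi_j\cdot v\rangle$ are therefore nontrivial. When $n$ is close to $2^d$, however, every nontrivial subgroup of $\Z_n$ occurs among them.

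\begin{lemma}\label{lem:odd}
For every odd $n\ge3$, there is a bijection $\lambda:\Z_n\to I_n$ with $\lambda(-t)=-\lambda(t)$ that sums to zero on each coset of each nontrivial subgroup.
\end{lemma}

Thus $1,\dots,n$ can be placed at the vertices of a regular $n$-gon so that all the regular polygons on those vertices have the same average. For $n=15$, one such arrangement is
\[
8,\ 14,\ 6,\ 3,\ 7,\ 12,\ 1,\ 5,\ 11,\ 15,\ 4,\ 9,\ 13,\ 10,\ 2.
\]

Given Lemma~\ref{lem:odd}, formula \eqref{eq:A} with $2c_j=\xi_j\cdot\one$ defines an associative Nasik hypercube. Theorems~\ref{thm:main} and~\ref{thm:assoc} are now reduced to the two lemmas.

\section{Proofs of Lemmas~\ref{lem:even} and~\ref{lem:odd}}\label{sec:lemmas}

\subsection{The Lemma for Even Orders}

The quadruple $Q_k=\{k+1,\,-(k+2),\,-(k+3),\,k+4\}$ has sum zero. For each $\sigma\in\{\pm1,\pm2\}$, it splits into two pairs with sums $\sigma$ and $-\sigma$. Note also that the reflection $t\mapsto-1-t$ exchanges the even and odd residues.

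Suppose first that $N\ge8$. The even residues form $n/8$ cosets of $H_4$, which we fill with $Q_{-1/2},Q_{7/2},Q_{15/2},\dots$. If $m>1$, we arrange the entries as follows. Each even coset of $H_{4m}$ consists of $m$ cosets of $H_4$. It also consists of two cosets of $H_{2m}$, and these split each of the $m$ cosets into two pairs. We give the $m$ pairs in the first coset of $H_{2m}$ the sums $1,1,-2$, followed by $1,-1$ repeatedly. Both cosets of $H_{2m}$ then have sum zero. Defining $\lambda$ on the odd residues by $\lambda(-1-t)=-\lambda(t)$ finishes this case.

Now suppose that $N=4$, so that $m\ge3$ and $H_{2m}$ is the set of even residues. The reflection preserves exactly one coset of $H_4$. Put $\frac12$ and $\frac32$ on its two even elements. From each of the $(m-1)/2$ pairs of exchanged cosets choose one, and fill these with $Q_{3/2},Q_{11/2},\dots$. Do this so that their sums $\sigma_i\in\{\pm1,\pm2\}$ over even elements satisfy $\sum\sigma_i=-1$: begin with $-1$ or with $1,-2$, and continue with $1,-1$ repeatedly. Extend by $\lambda(-1-t)=-\lambda(t)$. Every coset of $H_4$ has sum zero, and the reflection of the $i$th chosen coset again has sum $\sigma_i$ over its even elements. The even residues therefore have sum $2+2\sum\sigma_i=0$, and hence so do the odd ones. This proves Lemma~\ref{lem:even}.\qed

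\subsection{Foldings and Frames}

For the rest of this section, $p=2a+1\ge3$ and $q=2b+1$ are odd, and we identify $I_p$ with $\Z_p$ when it serves as an index set. A map $g$ is \emph{skew} if $g(-x)=-g(x)$.

A \emph{folding} of $I_q$ onto $\Z_p$ consists of a skew map $t:I_q\to\Z_p$ and signs $\eta(y)=\eta(-y)\in\{\pm1\}$ whose sum is the same on every fiber of $t$. Given a folding and a function $g$ on $I_q$, put
\[
g^*(w)=\sum_{t(y)=w}\eta(y)g(y)\qquad(w\in\Z_p).
\]
Foldings exist whenever $q\ge p$. Indeed, let $s=b-a$, and choose $Y=-Y\subseteq\{-s,\dots,s\}$ with $|Y|=s$. Let $\eta=-1$ exactly on $Y$, and set
\[
t(y)=0\quad(|y|\le s),\qquad t(\pm(s+w))=\pm w\quad(1\le w\le a).
\]
The signs on each fiber add up to $1$. We call this the \emph{standard folding} attached to $Y$.

A \emph{skew Kotzig array} is a family of permutations $(K_u)_{u\in\Z_p}$ of $I_q$, called its \emph{rows}, such that
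\begin{equation}\label{eq:kotzig}
\sum_uK_u=0,\qquad K_{-u}(-y)=-K_u(y).
\end{equation}
A \emph{$(p,q)$-frame} is such an array together with a folding for which
\begin{equation}\label{eq:W}
W(w):=\sum_{u\in\Z_p}K_u^*(u+w)=0\qquad\text{for all }w\in\Z_p.
\end{equation}

We obtain rows as follows. Call a permutation $f$ of $I_q$ a \emph{Skolem permutation} if $y\mapsto f(y)-f(-y)$ is also a permutation of $I_q$. One example is
\begin{equation}\label{eq:f0}
f_0(y)=\frac{y+\delta(y)}2,\qquad\text{where}\quad
\delta(y)=\begin{cases}b,&y\equiv b\pmod2,\\-b-1,&y\not\equiv b\pmod2.\end{cases}
\end{equation}
It maps the two parity classes onto $\{0,\dots,b\}$ and $\{-b,\dots,-1\}$, and $f_0(y)-f_0(-y)=y$.

A Skolem permutation gives three permutations with sum zero, namely
\[
T_{-1}(y)=-f(-y),\qquad T_0(y)=f(-y)-f(y),\qquad T_1(y)=f(y).
\]
Fix $1\le\ell\le a$. For each $c\in\{1-\ell,3-\ell,\dots,\ell-1\}$, place these in rows $c-1,c,c+1$, adding them where they overlap. The resulting rows $K_{-\ell},\dots,K_\ell$ are
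\begin{equation}\label{eq:rows}
T_{-1},\ T_0,\ -T_0,\ T_0,\ \dots,\ T_0,\ T_1.
\end{equation}
They are permutations satisfying \eqref{eq:kotzig}. Taking $\ell=a$ shows that skew Kotzig arrays exist for every odd $q\ge1$.

For any folding, put $P(w)=f^*(w)+f^*(1-w)$. The triple centered at $c$ contributes $P(w+c+1)-P(w+c)$ to $W(w)$. So the rows \eqref{eq:rows} contribute
\begin{equation}\label{eq:R}
R(w+1)-R(w),\qquad\text{where}\quad R(w)=\sum_cP(w+c).
\end{equation}
Again taking $\ell=a$, we see that \emph{a frame exists whenever $P$ is constant}.

Finally, suppose that the folding is standard and that
\begin{equation}\label{eq:path}
f(-b)=0,\qquad f(y)+f(1-y)=0\quad(s+2\le y\le b).
\end{equation}
The permutation $f_0$ satisfies these conditions. They say that $P(w)=0$ for $w\ne0,1$. Since $\sum_wf^*(w)=-2\sum_{y\in Y}f(y)$, we also get
\begin{equation}\label{eq:tau}
P(0)=P(1)=2\tau,\qquad\text{where}\quad\tau=-\sum_{y\in Y}f(y).
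\end{equation}

\subsection{The Existence of Frames}

\begin{proposition}\label{prop:frames}
If $p<q$ are odd primes and $(p,q)\ne(3,5),(5,7)$, then a $(p,q)$-frame exists.
\end{proposition}

\begin{proof}
\textbf{Case 1: $q\ge4p-5$.} Here $b\ge4a-1$, so the numbers
\[
i_w=2a+2w-1,\qquad j_w=2a-2w+1,\qquad k_w=i_w-j_w=4w-2\qquad(1\le w\le a)
\]
are $3a$ distinct elements of $\{1,\dots,b\}$. Let the fiber over $0$ be what remains of $I_q$ after these and their negatives are removed. Give its odd pairs $\pm y$ alternating signs, beginning with $+$, and do the same for its nonzero even pairs. The signs of its odd elements then have sum $1+\theta$ for some $\theta=\pm1$. We can choose $\eta(0)$ so that the signs of its even elements have sum~$1$.

For $1\le w\le a$, let the fiber over $w$ consist of $i_w,\,-\theta j_w,\,-k_w$, with signs $1,\theta,1$. Let the fiber over $-w$ consist of their negatives, with the same signs. On every fiber, the signs of the odd elements add up to $1+\theta$, those of the even elements add up to $1$, and $\sum\eta(y)y=0$. So we have a folding, and $f_0^*$ is constant by \eqref{eq:f0}. Hence $P$ is constant.

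\medskip\noindent
\textbf{Case 2: $(p,q)=(5,11)$, $(5,13)$, $(7,11)$, or $(13,17)$.} Use the standard folding with the data of Table~\ref{tab:frames}. Each $f$ listed there is a Skolem permutation that satisfies \eqref{eq:path} and sums to zero on~$Y$. Hence $P=0$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|c|l}
$(p,q)$&$Y$&$f(-b),\dots,f(b)$\\\hline
$(5,11)$&$\{0,\pm1\}$&$0,-4,2,-5,-2,3,-1,-3,5,1,4$\\
$(5,13)$&$\{\pm1,\pm2\}$&$0,-5,-6,4,-4,2,-3,3,-1,6,-2,1,5$\\
$(7,11)$&$\{\pm1\}$&$0,-4,3,2,-1,-5,1,5,-2,-3,4$\\
$(13,17)$&$\{\pm1\}$&$0,-7,8,-2,5,-3,-6,-4,6,4,-1,1,3,-5,2,-8,7$
\end{tabular}
\caption{The four frames of Case 2.}\label{tab:frames}
\end{table}

\noindent
\textbf{Case 3: all other pairs.} Now $p\ge7$, so $a\ge3$ and $b\ge5$. Choose $\ell\in\{1,2\}$ with $\ell\equiv a\pmod2$. We use a standard folding, and take the rows $K_{-\ell},\dots,K_\ell$ from \eqref{eq:rows} with $f=f_0$. By \eqref{eq:tau}, the function $R$ in \eqref{eq:R} equals $2\tau$ on $\{1-\ell,\dots,\ell\}$ and vanishes elsewhere. We will make $\tau$ small, and then cancel \eqref{eq:R} using the remaining rows.

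\smallskip
\emph{The choice of $Y$.} The set $Y$ consists of $\lfloor s/2\rfloor$ pairs $\pm y$, together with $0$ if $s$ is odd. A pair contributes $\delta(y)\in\{b,-b-1\}$ to $-\tau$, and at least $\lfloor s/2\rfloor$ pairs of each kind are available. Start with pairs of the second kind only, and replace them one at a time by pairs of the first kind. Then $-\tau$ moves in steps of $q=2b+1$ from a value at most $b$ to a value at least $-b$. So we may choose $Y$ with $|\tau|\le b$.

Since $4f_0(y)\equiv2y-1\pmod q$, we have $4\tau\equiv s\pmod q$. As $0<s<b$, it follows that $\tau\ne0$, and that $|\tau|=b$ is possible only if $s=2$.

\smallskip
\emph{The remaining rows.} These form $M=(a-\ell)/2$ blocks of four, indexed by $u=\ell+1,\ell+3,\dots,a-1$. For each block we choose a permutation $g$ of $I_q$ and set
\[
K_u(y)=g(y),\quad K_{u+1}(y)=-g(y),\quad K_{-u}(y)=-g(-y),\quad K_{-u-1}(y)=g(-y).
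\]
This preserves \eqref{eq:kotzig}. The block contributes $F(w)-F(w+1)$ to $W(w)$, where
\[
F(w)=g^*(u+w)+g^*(u+1-w).
\]
It therefore suffices to make the functions $F$ of the $M$ blocks add up to $R$.

\smallskip
\emph{Claim.} For any $1\le j\le\ell$ and any integer $\nu$ with $1\le|\nu|\le b-1$, we can choose $g$ so that $F=2\nu$ on $\{j,1-j\}$ and $F=0$ elsewhere.

\smallskip
Since $g$ may be negated, we may assume $\nu>0$. Put $r=1$ if $\nu\ge3$, and $r=3$ otherwise. Then $\nu$, $r$, $\nu+r$, and $|\nu-r|$ are distinct elements of $\{1,\dots,b\}$.

The involution $z\mapsto2u+1-z$ of $\Z_p$ has one fixed point, which is nonzero. Its other orbits are $\{0,2u+1\}$, the different pair $\{u+j,u+1-j\}$, and $a-2$ further pairs. The fiber over each $z\ne0$ is a single point with sign $+1$. We assign the values of $g$ as follows:
\begin{itemize}
\item over the fixed point, the value $0$;
\item over $u+j$ and $u+1-j$, the values $\nu+r$ and $\nu-r$;
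\item over each of the $a-2$ further pairs, two opposite values;
\item on $Y$, the value $-\nu$ if $s$ is odd, or the two values $-(\nu+r)$ and $r$ if $s$ is even, and in both cases $\lfloor(s-1)/2\rfloor$ pairs of opposite values.
\end{itemize}
This requires $3+(a-2)+\lfloor(s-1)/2\rfloor\le b$ nonzero absolute values, so all the assigned values can be taken distinct. Extend $g$ arbitrarily to a permutation. Then
\[
\sum_zg^*(z)=-2\sum_{y\in Y}g(y)=2\nu,
\]
which forces $g^*(0)+g^*(2u+1)=0$. This proves the claim.

\smallskip
As $p\ge7$ is prime, we have $M\ge\ell$. If $s=2$, then $q=p+4$, and $p\ge19$ because Case 2 is excluded; hence $M\ge4\ge2\ell$. We can thus divide the blocks into $\ell$ nonempty groups, each with at least two blocks if $s=2$.

An integer $\tau$ with $1\le|\tau|\le b$ is a sum of two integers with absolute values in $[1,b-1]$: for $\tau>0$, use $(\tau-1)+1$ or $2-1$. By repetition, it is a sum of any larger number of such integers. If $s\ne2$, then $\tau$ itself is such an integer. So we may apply the claim to the blocks of the $j$th group with values of $\nu$ that add up to $\tau$. The functions $F$ then add up to $R$, as required.
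\end{proof}

\subsection{The Lemma for Odd Orders}

Let $X=I_p\times I_{q_1}\times\cdots\times I_{q_k}$, where $k\ge0$ and the $q_i\ge p$ are odd. A \emph{magic box} on $X$ will mean a skew bijection $B:X\to I_{|X|}$ that sums to zero on every line parallel to an axis.

\begin{proposition}\label{prop:extend}
Suppose that $X$ has a magic box, and let $q\ge1$ be odd.
\begin{itemize}
\item[{\em (a)}] There is a skew bijection $L:X\times I_q\to I_{q|X|}$ that sums to zero on every line parallel to an axis of $X$.
\item[{\em (b)}] If a $(p,q)$-frame exists, then $X\times I_q$ has a magic box.
\end{itemize}
\end{proposition}

\begin{proof}
Let $B$ be a magic box on $X$, and choose foldings $(t_i,\eta_i)$ of $I_{q_i}$ onto $\Z_p$. For $x=(x_0,\dots,x_k)\in X$, put
\[
\varphi(x)=x_0+\sum_{i=1}^kt_i(x_i)\in\Z_p,\qquad\varepsilon(x)=\prod_{i=1}^k\eta_i(x_i).
\]
Take a skew Kotzig array $(K_u)$ on $I_q$, and define
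\[
L(x,y)=qB(x)+\varepsilon(x)K_{\varphi(x)}(y).
\]
This is skew, and it is a bijection by \eqref{eq:digits}. Along a line parallel to an axis of $X$, the first term sums to zero. By the definition of a folding, the second sums to a multiple of $\sum_uK_u(y)=0$. This proves (a).

For (b), use the array of the frame, and let $(t,\eta)$ be its folding. Put
\[
B'(x,y)=\eta(y)\,L(x+t(y)e_0,\,y),
\]
where $e_0=(1,0,\dots,0)$ and the first coordinate is read modulo $p$. Thus each layer of $L$ is shifted cyclically and possibly negated. The layers $y$ and $-y$ of $L$ have opposite sets of entries, and $\eta(y)=\eta(-y)$, so $B'$ is still a bijection. It is skew, and its sums within each layer still vanish. In the new direction,
\[
\sum_yB'(x,y)=q\sum_y\eta(y)B(x+t(y)e_0)+\varepsilon(x)W(-\varphi(x)).
\]
The first sum is a multiple of a line sum of $B$, and the last term vanishes by \eqref{eq:W}.
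\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:odd}]
Let $p<q_1<\cdots<q_k$ be the primes dividing $n$, and let $X$ be as above. The identity map is a magic box on $I_p$. If $(p,q_1)$ is $(3,5)$ or $(5,7)$, we start instead from the corresponding magic box on $I_p\times I_{q_1}$:
\[
\begin{pmatrix}-1&-3&-4&2&6\\7&5&0&-5&-7\\-6&-2&4&3&1\end{pmatrix},\qquad
\begin{pmatrix}-10&-17&-3&2&15&4&9\\11&7&16&-1&-14&-6&-13\\-5&8&-12&0&12&-8&5\\13&6&14&1&-16&-7&-11\\-9&-4&-15&-2&3&17&10\end{pmatrix}.
\]
Neither exceptional pair can be $(p,q_i)$ with $i\ge2$. So Propositions~\ref{prop:frames} and~\ref{prop:extend}(b) let us adjoin the remaining primes one at a time, and $X$ has a magic box.

Now apply Proposition~\ref{prop:extend}(a) with $q=n/|X|$. The map
\[
(x,y)\longmapsto y+\frac npx_0+\sum_{i=1}^k\frac n{q_i}x_i
\]
is a skew bijection $X\times I_q\to\Z_n$, since it identifies $X$ with the subgroup $q\Z_n$. It carries the lines parallel to the axes of $X$ onto the cosets of the subgroups of prime order. Transporting $L$ to $\Z_n$ gives the required $\lambda$, because every nontrivial subgroup contains one of prime order.
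\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:assoc}.

\section{Pandiagonal hypercubes: Proof of Theorem~\ref{thm:pan}}\label{sec:pan}

Now let $V$ consist of the directions with one or two nonzero coordinates. A vector is admissible exactly when its coordinates are nonzero and no two of them are equal or opposite.

\subsection{The necessary conditions}

Proposition~\ref{prop:fourier}(b) gives $n\ge2d$, and $N\ge2d$ if $n$ is even. Suppose that $n=2d>4$. Then $n=N$, so $4\mid d$. Up to order and sign, an admissible vector has coordinates $1,\dots,d$, and an even number $d/2$ of these are odd. Every $V$-null function is therefore invariant under translation by $\frac n2\one$, and is not injective.

\subsection{The orders admitting a suitable basis}

Let $n>2d$ be odd, and put $\xi_1=(1,2,\dots,d)$. Obtain $\xi_2$ from $\xi_1$ by negating the second coordinate. For $j\ge3$, obtain $\xi_j$ from $\xi_1$ by exchanging coordinates $j-1$ and $j$. These vectors are admissible. Their determinant is $\pm4$, since $\xi_1-\xi_2=4e_2$ and $\xi_1-\xi_j=e_j-e_{j-1}$ for $j\ge3$. Lemma~\ref{lem:odd} and Proposition~\ref{prop:digits} give the hypercube.

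Next let $N>2d$, or let $N=2d=4$. Up to sign, there are $N/4$ odd and $N/4$ nonzero even residues modulo $N$. Let $k$ be an odd integer nearest to $d/2$. Then $1\le k<d$, and both $k$ and $d-k$ are at most $N/4$. So every vector of weight $k$ in $\Z_2^d$ lifts to an admissible vector modulo~$N$. The vectors of weight $k$ span $\Z_2^d$, so $\Z_N^d$ has a basis of admissible vectors. Combine it with any basis modulo $m$. Every group $\langle\xi_j\cdot v\rangle$ then has even order, and Proposition~\ref{prop:digits} applies to any bijection $\lambda$ with $\lambda(t+\frac n2)=-\lambda(t)$.

\subsection{The remaining orders}

It remains to treat $N=2d\ge8$ with $m\ge3$. Here the admissible vectors modulo $N$ reduce to the vectors of weight $d/2$ in $\Z_2^d$, which span only the even-weight subspace. Choose admissible $\xi_2,\dots,\xi_d\in\Z_N^d$ that reduce to a basis of this subspace, and put $\xi_1=(0,2,3,\dots,d)$. Its reduction has odd weight, so $\xi_1,\dots,\xi_d$ is a basis of $\Z_N^d$. For $v\in V$, we have $\xi_1\cdot v=0$ only when $v=\pm e_1$.

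Write $N=2^h$. Choose bijections $\lambda:\Z_N\to I_N$ and $(\beta_1,\dots,\beta_h):\Z_N\to\{\pm1\}^h$ that both change sign under $t\mapsto t+N/2$. Choose $\alpha:I_m\to\{\pm1,\pm2\}$ with sum zero, for example with values $2,-1,-1$ followed by $1,-1$ repeatedly. Write a cell as $(x,y)\in\Z_N^d\times I_m^d$, and consider the digits
\begin{align*}
&\lambda(\xi_j\cdot x)\in I_N&&(3\le j\le d),\\
&\beta_1(\xi_3\cdot x)\,y_j\in I_m&&(1\le j\le d),\\
&\tfrac12\bigl[\alpha(y_1)\,\beta_i(\xi_1\cdot x)+(3-|\alpha(y_1)|)\,\beta_i(\xi_2\cdot x)\bigr]\in I_4&&(1\le i\le h).
\end{align*}
The first family determines $\xi_j\cdot x$ for $j\ge3$, and the second then determines $y$. In the third, the two coefficients inside the bracket have absolute values $1$ and $2$ in some order, so these digits then determine $\xi_1\cdot x$ and $\xi_2\cdot x$. Since $N^{d-2}m^d4^h=n^d$, the digits are jointly bijective.

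Each term above is a function of $x$ times a function of $y$, so its sum along a line is a product of two line sums. The factor coming from $x$ vanishes, except for the term $\alpha(y_1)\beta_i(\xi_1\cdot x)$ in the directions $\pm e_1$. There the other factor is $\sum\alpha=0$. All the digits are thus $V$-null, and \eqref{eq:digits} gives the hypercube. This proves Theorem~\ref{thm:pan}.\qed

\section{Further Properties and Questions}\label{sec:future}

\subsection{Entries that are not consecutive}

The divisibility condition in Theorem~\ref{thm:main} disappears if the entries need not be consecutive.

\begin{proposition}
There is an array of distinct integers on $\Z_n^d$ with the same sum on every line if and only if $n\ge2^d$.
\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{prop:fourier}(a). If $n\ge2^d$, then the signed permutations of $(1,2,\dots,2^{d-1})$ are admissible. They generate $\Z^d$, since their differences include every $2e_i$ and they span modulo $2$. So no two cells have equal values throughout the space of $V$-null functions. This space is defined over $\mathbb Q$, and a generic rational point of it, suitably scaled, has distinct integer entries.
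\end{proof}

\subsection{Two questions}

First, one may prescribe any set $S\subseteq\{1,\dots,d\}$ and use the directions whose number of nonzero coordinates lies in $S$. For odd $n$, Lemma~\ref{lem:odd} gives a hypercube whenever $\Z_n^d$ has a basis of admissible vectors. Does a single admissible vector always suffice, as it does for $S=\{1,2\}$ and $S=\{1,\dots,d\}$?

Second, there are $384$ Nasik squares of order $4$. How many Nasik hypercubes of the least order $2^d$ are there in dimension $d$?

\end{document}
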